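# Mutual Information, Relative Entropy, and Estimation: A Characterization of the Gaussian and Poisson Channels

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $Y_\gamma$ be the output of a channel with input $X$ and parameter $\gamma\ge0$. Call the channel *Gaussian–Poisson* if it observes one function of $X$ in white Gaussian noise and uses another as the intensity of a Poisson process, both at level $\gamma$. We show that:

- In every Gaussian–Poisson channel, mutual information and relative entropy equal the integrals over $\gamma$ of the minimum and the excess estimation loss. This holds for all input laws, with no boundedness, moment or absolute continuity assumption.
- There are no other examples. If, for some loss function, the mutual information equals the integrated minimum mean loss for every finitely supported input, then the channel is equivalent to a Gaussian–Poisson channel. The minimum mean loss and the channel determine each other.

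For continuous-time Gaussian–Poisson channels we show that:

- The causal loss equals the non-causal loss averaged over $\gamma$, with or without mismatch. In the Poisson channel it suffices that the input have integrable paths.
- This relation forces the loss function, up to trivial modifications.

The results remove the hypotheses from the theorems of Atar and Weissman and from their Lévy channel extensions, and determine the class of channels for which such theorems hold.

*Index Terms*- Causal estimation, Hellinger transform, I-MMSE, Infinitely divisible experiment, Mismatched estimation, Mutual information, Poisson channel, Relative entropy

# 1 Introduction

Guo, Shamai and Verdú [8] proved that the mutual information across a Gaussian channel is half the integral, over the signal-to-noise ratio (SNR), of the minimum mean square error. With Duncan's theorem [5], this makes the causal error an average of non-causal errors. Verdú [22] and Weissman [23] extended these facts to estimators designed for a wrong input law, where the cost of mismatch is a relative entropy.

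Atar and Weissman [2], building on [9], obtained the same relations in the Poisson channel under the loss
$$\ell(x,\hat x)=x\log(x/\hat x)-x+\hat x. \tag{1}$$
Their theorems assume that the true and the postulated input are bounded between two positive constants. They close by asking which other channels obey such relations.

Later work has supplied further examples. Jiao, Venkat and Weissman treated Lévy channels under moment conditions [14]. They also proved the causal identities for semi-martingale channels [15], assuming a uniform bound on the signal energy or, in special cases, moment conditions. Gorle and Weissman [7] recently treated a finite channel used a Poisson number of times, allowing zero intensities. For the matched scalar Gaussian channel, Wu and Verdú [24] needed only finiteness of the mutual information. Derivative formulas exist for much more general channels [1, 19], but the functional being averaged then changes with the channel parameter. Independent increments were suggested as a sufficient condition in [8, 9]. We know of no earlier necessary condition.

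This paper gives a necessary and sufficient condition. A family of channels relates mutual information to estimation, under some fixed loss, exactly when it is equivalent to a Gaussian and a Poisson channel run side by side. In that case all the relations of [2] hold for all input laws. The converse assumes nothing about how the channels at different SNRs are related, and nothing about the form of the loss.

For the direct part we treat SNR as time, as in [8, 2]. The relative entropy formula we use is known under finite entropy or integrability conditions [6, 17, 15]. We prove it without them by working with a bounded martingale. The main new step is in the converse: a commutation argument shows that raising the SNR must amount to adding independent observations. Le Cam's structure theorem for infinitely divisible experiments [16, Ch. 9], [12] then applies, and we prove the form of it that we need.

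Section 2 describes the channels and losses, and Section 3 fixes notation. Section 4 states the main results. Section 5 draws consequences, including a list of all channels whose loss is a scalar Bregman divergence on $[0,\infty)$. Section 6 gives two examples. The direct theorems are proved in Section 7 and the converses in Section 8. Section 9 concludes.

# 2 A Natural Class of Channels

Let $\nu$ be a $\sigma$-finite measure on a standard Borel space $Z$. A *signal* is a pair $s=(a,f)$, where $a=(a_j)$ is a real sequence and $f:Z\to[0,\infty)$ is measurable. Define its energy, and a loss between signals, by
$$e(s)=\sum_j a_j^2+\int(\sqrt f-1)^2d\nu,\qquad L(s,\hat s)=\frac12\sum_j(a_j-\hat a_j)^2+\int\ell(f,\hat f)\,d\nu. \tag{2}$$
Here $\ell(0,\hat x)=\hat x$, and $\ell(x,0)=\infty$ for $x>0$.

**Definition 2.1** *A Gaussian–Poisson channel on an alphabet $\mathcal X$ is given by signals $s(x)=(a(x),f(x,\cdot))$ of finite energy, with $a$ measurable and $f$ jointly measurable. Its output at level $\gamma$ is $Y_\gamma=(B_\gamma,N_\gamma)$. Given $X=x$, $B_\gamma=\gamma a(x)+\sqrt\gamma\,G$ with $G$ an i.i.d. standard normal sequence, and $N_\gamma$ is an independent Poisson process on $Z$ with intensity $\gamma f(x,z)\nu(dz)$.*

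Finite energy places no restriction on the input law. It ensures that each output law is absolutely continuous with respect to that of the signal $(0,1)$, by the Cameron–Martin theorem and its Poisson counterpart [20].

The Poisson channel of [2] is the case where $\nu$ is a unit point mass, $a=0$ and $f(x)=x$. The Gaussian channel has $\nu=0$. The Lévy channels of [14] have $a=\sigma\theta$ and $f=e^{\theta z}$, their scalar output being a sufficient statistic. In [7], $f$ is a stochastic matrix.

**Lemma 2.2** *Let $S=(a,f)$ be a random signal such that each $a_j$, and $f(z)$ for $\nu$-a.e. $z$, has a finite mean. For every signal $\hat s$,*
$$E\,L(S,\hat s)=E\,L(S,ES)+L(ES,\hat s)\quad\text{in }[0,\infty]. \tag{3}$$

*Proof:* Argue for each $j$ and $z$ separately, as in [2, Lemma 2.2]. The difference between the losses of $\hat s$ and of $ES$ is affine in the variable being estimated, so it is integrable, and its mean is the last term. The cases $\hat f(z)=0$ and $Ef(z)=0$ follow from the conventions. □

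For the converse, a *family* is any collection $(W_\gamma)_{\gamma\ge0}$ of channels with input alphabet $\mathcal X$. A *loss* is any function $\lambda:\mathcal X\times\hat{\mathcal X}\to[0,\infty]$, where $\hat{\mathcal X}$ is an arbitrary set. For finitely supported $P$, its Bayes envelope and minimum mean loss are
$$\Phi_\lambda(P)=\inf_{\hat x}E_P\,\lambda(X,\hat x),\qquad \mathsf{mmle}^\lambda_P(\gamma)=E_P\,\Phi_\lambda(P_{X|Y_\gamma}). \tag{4}$$
The envelope is concave. By (3), the loss $L(s(x),\hat s)$ has envelope $\Phi_L(P)=E_PL(s(X),E_Ps(X))$.

# 3 Notation and Conventions

Alphabets are standard Borel. Each channel is assumed to have a density with respect to a $\sigma$-finite measure, which may depend on $\gamma$. This is automatic if the input or the output alphabet is countable.

We write $P_Y$ for the output law under input law $P$, and $I_P$ for the mutual information. We use the standard identity
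$$\int D(P_{Y|X=x}\|Q_Y)\,P(dx)=I_P(X;Y)+D(P_Y\|Q_Y), \tag{5}$$
which is valid in $[0,\infty]$. An estimator designed for $Q$ is undefined at outputs where $Q_Y$ has density zero. We charge it infinite loss there.

Two channels are *equivalent* if each can be obtained from the other by passing the output through a Markov kernel that does not depend on the input. Equivalent channels have the same information measures and estimation losses. Families are equivalent if they are equivalent at each $\gamma$.

For a probability vector $\theta$ on inputs $x_1,\dots,x_n$ with output densities $w_i$, the *Hellinger transform* is $h(\theta)=\int\prod_iw_i^{\theta_i}$, with $0^0=1$. We use the classical fact that two channels as above are equivalent if and only if their Hellinger transforms agree on every finite set of inputs [4, 16, 21]. The transform is multiplicative over independent observations. For a Gaussian–Poisson channel with $s(x_i)=(a^i,f_i)$, this gives
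$$-\frac1\gamma\log h_\gamma(\theta)=\frac12\sum_i\theta_i|a^i|^2-\frac12\Big|\sum_i\theta_ia^i\Big|^2+\int\Big(\sum_i\theta_if_i-\prod_if_i^{\theta_i}\Big)d\nu. \tag{6}$$

Finally, for $p\in[0,\infty)^n$ we put $|p|=\sum_ip_i$ and $H(p)=|p|\log|p|-\sum_ip_i\log p_i$. This is entropy, extended to be homogeneous of degree one.

# 4 Relative Entropy and Mismatched Estimation

## 4.1 Random Variables

In a Gaussian–Poisson channel let $\hat S_P=E_P[s(X)|Y_\gamma]$, computed for each $j$ and $z$. Section 7 shows that these conditional means are finite for a.e. $\gamma$, whatever $P$ is. Define
$$\mathsf{mle}_{P,Q}(\gamma)=E_PL(s(X),\hat S_Q),\qquad \mathsf{exc}_{P,Q}(\gamma)=E_PL(\hat S_P,\hat S_Q).$$
By (3), $\mathsf{mle}_{P,Q}=\mathsf{mle}_{P,P}+\mathsf{exc}_{P,Q}$. Thus $\mathsf{exc}_{P,Q}$ is the excess loss of [2] whenever $\mathsf{mle}_{P,P}$ is finite, and it remains meaningful otherwise.

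**Theorem 4.1** *For every Gaussian–Poisson channel, all probability laws $P,Q$ on $\mathcal X$, and all $\gamma\ge0$, the following hold in $[0,\infty]$:*
$$D(P_{Y_\gamma}\|Q_{Y_\gamma})=\int_0^\gamma\mathsf{exc}_{P,Q}(\alpha)\,d\alpha, \tag{7}$$
$$I_P(X;Y_\gamma)+D(P_{Y_\gamma}\|Q_{Y_\gamma})=\int_0^\gamma\mathsf{mle}_{P,Q}(\alpha)\,d\alpha. \tag{8}$$

In the Poisson channel, $D(P_{Y_\gamma}\|Q_{Y_\gamma})\to D(P\|Q)$ as $\gamma\to\infty$. The argument of [2] applies unchanged: data processing gives the upper bound, and the lower bound follows from lower semi-continuity because $Y_\gamma/\gamma\to X$ in law. Hence:

**Corollary 4.2** *In the Poisson channel, for all probability laws $P,Q$ on $[0,\infty)$,*
$$D(P\|Q)=\int_0^\infty\mathsf{exc}_{P,Q}(\gamma)\,d\gamma.$$

## 4.2 Continuous-Time Stochastic Processes

Let $X^T=\{X_t,0\le t\le T\}$ be a measurable $\mathcal X$-valued process, paths that agree a.e. being identified. Assume
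$$\int_0^Te(s(X_t))\,dt<\infty\quad\text{a.s.} \tag{9}$$
Given $X^T$, the output $Y_\gamma^T$ has two independent parts. One is $B_t=\gamma\int_0^ta(X_u)du+\sqrt\gamma\,V_t$, where $V$ is a sequence of independent Brownian motions. The other is a Poisson process $N$ on $(0,T]\times Z$ with intensity $\gamma f(X_t,z)\,dt\,\nu(dz)$.

Expanding $B$ in an orthonormal basis shows that this is itself a Gaussian–Poisson channel with input $X^T$. The non-causal losses $\mathsf{mle}$ and $\mathsf{exc}$ are those of Section 4.1 for this channel.

The causal estimator is $\hat S_{P,t}=E_P[s(X_t)|Y_\gamma^{t-}]$. Its Poisson part is always finite. If the conditional mean of $a_j(X_t)$ fails to exist, we use instead the drift of the $j$th component of $B/\gamma$ in the output filtration. This drift always exists, and it equals the conditional mean wherever the latter is defined (Lemma 7.2). Put
$$\mathsf{cmle}_{P,Q}(\gamma)=E_P\!\int_0^T\!L(s(X_t),\hat S_{Q,t})\,dt,\qquad \mathsf{cexc}_{P,Q}(\gamma)=E_P\!\int_0^T\!L(\hat S_{P,t},\hat S_{Q,t})\,dt.$$

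**Theorem 4.3** *If (9) holds under $P$ and under $Q$, then for every $\gamma>0$,*
$$\gamma\,\mathsf{cexc}_{P,Q}(\gamma)=\int_0^\gamma\mathsf{exc}_{P,Q}(\alpha)\,d\alpha=D(P_{Y_\gamma^T}\|Q_{Y_\gamma^T}), \tag{10}$$
$$\gamma\,\mathsf{cmle}_{P,Q}(\gamma)=\int_0^\gamma\mathsf{mle}_{P,Q}(\alpha)\,d\alpha=I_P(X^T;Y_\gamma^T)+D(P_{Y_\gamma^T}\|Q_{Y_\gamma^T}). \tag{11}$$

In the Poisson channel, (9) reads $\int_0^TX_t\,dt<\infty$ a.s., which says exactly that the output has finitely many points. It cannot be dropped. If $X_t=Ut^{-1}$ with $U$ uniform on $\{1,2\}$, the output reveals $U$ at every $\gamma>0$. The mutual information is then $\log2$, while all the matched losses vanish.

## 4.3 Converses

**Theorem 4.4** *For a family $(W_\gamma)_{\gamma\ge0}$ the following are equivalent.*

*(a) There is a loss $\lambda$ such that, for all finitely supported $P$ and all $\gamma\ge0$,*
$$I_P(X;Y_\gamma)=\int_0^\gamma\mathsf{mmle}_P^\lambda(\alpha)\,d\alpha. \tag{12}$$

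*(b) The family is equivalent to a Gaussian–Poisson channel.*

*When these hold, $\Phi_\lambda=\Phi_L$. Any two families that satisfy (12) with the same envelope are equivalent.*

Combined with Theorem 4.1, this shows that the matched identity for finitely supported inputs implies the mismatched identities for all inputs.

The relation between causal and non-causal losses does not mention information, so one might expect it to hold for other losses. It does not. For a process with finitely many values, let
$$\mathsf{cmmle}^\lambda(\gamma)=\int_0^TE\,\Phi_\lambda(P_{X_t|Y_\gamma^t})\,dt,\qquad\mathsf{mmle}^\lambda(\gamma)=\int_0^TE\,\Phi_\lambda(P_{X_t|Y_\gamma^T})\,dt.$$

**Theorem 4.5** *Fix $T>0$ and a Gaussian–Poisson channel whose output depends on its input. Let $\Phi_\lambda$ be finite and continuous on the laws on each finite subset of $\mathcal X$. Then*
$$\mathsf{cmmle}^\lambda(\gamma)=\frac1\gamma\int_0^\gamma\mathsf{mmle}^\lambda(\alpha)\,d\alpha \tag{13}$$
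*holds for all $\gamma>0$ and all processes with finitely many values if and only if $\Phi_\lambda(P)=c\,\Phi_L(P)+E_Pb(X)$ for some constant $c\ge0$ and some function $b$.*

The term $E_Pb(X)$ corresponds to adding to the loss a function of the input alone. A characterization of logarithmic loss in a similar spirit appears in [13].

# 5 Implications

## 5.1 Channels That Admit No Loss Function

**Corollary 5.1** *Suppose that for some $\gamma$ and some inputs $x,x'$, the laws $W_\gamma(\cdot|x)$ and $W_\gamma(\cdot|x')$ are distinct and have a bounded log-likelihood ratio. Then (12) fails for every loss.*

*Proof:* Otherwise, by Theorem 4.4, $W_\gamma$ is equivalent to $n$ independent uses of $W_{\gamma/n}$ for every $n$. The log-likelihood ratio is then distributed as a sum of $n$ i.i.d. terms. If its range has length $C$, each term has range at most $C/n$, so its variance is at most $C^2/n$. It is therefore constant, and the two laws coincide. □

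This rules out, under any parametrization, additive Laplace noise and every non-trivial finite channel with positive transition probabilities.

## 5.2 Channels Whose Optimal Estimator Is the Conditional Mean

Squared error and $\ell$ are Bregman losses, for which the conditional mean of $X$ is optimal [3]. Such a loss has envelope $E\varphi(X)-\varphi(EX)$ with $\varphi$ convex. We can list those that occur.

**Corollary 5.2** *Let $\varphi$ be continuous and convex on $\mathcal X=[0,\infty)$. Some family satisfies (12) with envelope $E\varphi(X)-\varphi(EX)$ if and only if*
$$\varphi''(x)=c+\int_{[0,\infty)}\frac{\mu(dr)}{x+r},\qquad x>0, \tag{14}$$
*where $c\ge0$ and $\mu$ is a measure with $\int(1+r)^{-1}\mu(dr)<\infty$. Up to equivalence, the family observes $\sqrt c\,X$ in Gaussian noise together with a Poisson process of intensity $\gamma(X+r)\mu(dr)$.*

*Proof:* The channel described is Gaussian–Poisson, with $\nu(dr)=(1+r)\mu(dr)$ and $f=(x+r)/(1+r)$. Its envelope is generated by
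$$\tilde\varphi(x)=cx^2/2+\int\ell(x+r,1+r)\,\mu(dr),$$
which satisfies (14). This proves sufficiency, and uniqueness follows from Theorem 4.4.

For necessity, Theorem 4.4 gives a Gaussian–Poisson channel with $\Phi_L(P)=E\varphi(X)-\varphi(EX)$. Let $P$ be a two-point law with mean $x$, and let $P'=(P+\delta_x)/2$. Then $\Phi_L(P')=\Phi_L(P)/2$. By (3),
$$\Phi_L(P')-\tfrac12\Phi_L(P)=\tfrac12L(E_Ps,E_{P'}s)+\tfrac12L(s(x),E_{P'}s),$$
so $E_Ps=s(x)$. Thus $s$ is affine: $a(x)=a^0+xa^1$ and $f(x,\cdot)=f_0+xf_1$, with $f_0,f_1\ge0$ because $f\ge0$ for all $x$.

Let $c=|a^1|^2$, and let $\mu$ be the image of $f_1\nu$ under $f_0/f_1$. Finite energy gives $\int(\sqrt{1+r}-\sqrt r)^2\mu(dr)<\infty$, which is the stated condition on $\mu$. Since $\ell$ is homogeneous, $\Phi_L$ is generated by $\tilde\varphi$. Hence $\varphi-\tilde\varphi$ is affine. □

The functions in (14) are the Stieltjes functions. In particular, $\varphi''(x)=x^{\beta-2}$ occurs exactly for $1\le\beta\le2$. The endpoints are the Poisson and the Gaussian channel. In between, $c=0$ and $\mu(dr)$ is proportional to $r^{\beta-2}dr$. On $\mathcal X=\mathbb R$ the same proof forces $f_1=0$, leaving only the Gaussian channel.

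# 6 Examples

## 6.1 Additive Exponential Noise

Let $\nu$ be Lebesgue measure on $[0,\infty)$, $a=0$, and $f(x,z)=1\{z>x\}$ for $x\ge0$. The first point of $N_\gamma$ is sufficient, and it is distributed as $X+\mathcal E/\gamma$ with $\mathcal E$ standard exponential. Let $F_\alpha$ be the distribution function of $X$ given $\alpha X+\mathcal E$. Theorem 4.1 gives, for every non-negative $X$,
$$I(X;\gamma X+\mathcal E)=\int_0^\gamma E\int_0^\infty F_\alpha(z)\log\frac1{F_\alpha(z)}\,dz\,d\alpha.$$
So one-sided exponential noise admits a loss function, although two-sided exponential noise does not.

## 6.2 The Role of Zero SNR

Identity (12) includes the statement that $W_0$ carries no information. One might expect that, without this, a family with $dI/d\gamma=\mathsf{mmle}^\lambda$ would be a Gaussian–Poisson channel plus fixed side information. This is false. The construction uses a device of Lévy [18].

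Let $\mathcal X=\{1,2\}$ and
$$g(z)=\sum_kg_kz^k=z+z^2-\varepsilon z^3+z^4+z^5,\qquad e^{tg(z)}=\sum_nb_n(t)z^n.$$
For small $\varepsilon>0$, both $g^2$ and $g^3$ have non-negative coefficients, hence so do all higher powers. Also $b_3(t)=-\varepsilon t+t^2+t^3/6$. Therefore $W_t(n|x)=b_n(t)x^ne^{-tg(x)}$ is a channel for $t\ge1$.

Differentiate $H(X|Y_t)=\sum_nb_n(t)H\big((P(x)x^ne^{-tg(x)})_x\big)$ term by term, using $b_n'=\sum_kg_kb_{n-k}$. This gives
$$\frac{d}{dt}I_P(X;Y_t)=E\,\Phi(P_{X|Y_t}),\qquad\Phi(P)=\sum_kg_kE_P\ell(X^k,E_PX^k).$$
As a function of $P(2)$, the $k$th expectation has second derivative $-(2^k-1)^2/E_PX^k$. So for small $\varepsilon$, $\Phi$ is concave and vanishes at the endpoints. It is the envelope of the non-negative loss defined by its tangent lines.

Yet $W_{1+\gamma}$ is not equivalent to $W_1$ plus an independent observation when $\gamma>0$ is small. That observation would have Hellinger transform
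$$h_{1+\gamma}/h_1=e^{-\gamma(\theta g(2)+(1-\theta)g(1))}\sum_nb_n(\gamma)2^{n\theta},\qquad 0<\theta<1,$$
where $\theta$ is the weight of input 2. A Hellinger transform is the Laplace transform of a positive measure, and this one is not, since $b_3(\gamma)<0$.

# 7 Proofs via Change of Measure

## 7.1 A Formula for Relative Entropy

Let $R$ be the law on $[0,T]$ of independent standard Brownian motions $B=(B^j)$ and an independent Poisson process $N$ with intensity $dt\,\nu(dz)$. Let $(\mathcal G_t)$ be their completed natural filtration.

We use two standard facts: martingale representation and Girsanov's theorem ([10, Ch. XI], [11, Ch. III]). Together they say the following. If $P'\ll R$ has density process $p$, there is a predictable signal $s^P_t=(a^P_t,f^P_t)$ such that
$$dp_t=p_{t-}\Big(a_t^P\cdot dB_t+\int(f^P_t(z)-1)\big(N(dt,dz)-dt\,\nu(dz)\big)\Big). \tag{15}$$
Under $P'$, $B$ is a Brownian motion with drift $a^P$, and $N$ has intensity $f^P$.

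**Proposition 7.1** *Let $P',Q'\ll R$ have density processes $p,q$. Then, in $[0,\infty]$,*
$$D(P'\|Q')=E_{P'}\int_0^T1\{q_{t-}>0\}\,L(s_t^P,s_t^Q)\,dt. \tag{16}$$

*Proof:* Let $M=(P'+Q')/2$. Under $M$, the process $p+q$ and its left limits never vanish, and $\pi=p/(p+q)$ is a martingale in $[0,1]$ with $\pi_0=1/2$. Write $v=\pi_{t-}$.

Under $M$, $N$ has intensity $f^M=vf^P+(1-v)f^Q$. By (15) and Itô's formula, the continuous part of $[\pi]$ has density $v^2(1-v)^2|a^P-a^Q|^2$. The process $\pi$ jumps only at points $(t,z)$ of $N$, where it moves to $\pi^z=vf^P(z)/f^M(z)$.

For convex $F\in C^2[0,1]$, let $d_F(u,v)=F(u)-F(v)-F'(v)(u-v)\ge0$. The integral $\int F'(\pi_-)d\pi$ is a square integrable martingale, so Itô's formula gives
$$E_MF(\pi_T)-F(\tfrac12)=E_M\int_0^T\Big[\tfrac12F''(v)v^2(1-v)^2|a^P-a^Q|^2+\int d_F(\pi^z,v)f^Md\nu\Big]dt. \tag{17}$$
The integrand vanishes when $v\in\{0,1\}$.

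Now take $F(u)=2u\log\frac{u}{1-u}$. Then $F''(u)=2/(u(1-u)^2)$, $F(\frac12)=0$ and $E_MF(\pi_T)=D(P'\|Q')$. Let $F_k$ have second derivative $\min(F'',k)$, and the same value and slope as $F$ at $1/2$. Then $F_k\uparrow F$ and $d_{F_k}\uparrow d_F$. By monotone convergence, (17) holds for $F$, with the integrand restricted to $0<v<1$.

For such $v$ we have $\frac12F''(v)v^2(1-v)^2=v$ and
$$d_F(u,v)=2u\log\frac{u(1-v)}{v(1-u)}-2\,\frac{u-v}{1-v}.$$
Since $\pi^z-v=v(1-v)(f^P-f^Q)/f^M$, it follows that $d_F(\pi^z,v)f^M=2v\,\ell(f^P,f^Q)$. This remains true when $f^P$ or $f^Q$ is zero. The integrand in (17) is therefore $2v\,1\{0<v<1\}L(s^P,s^Q)$. As $2v$ is the density of $P'$ with respect to $M$ on $\mathcal G_{t-}$, (16) follows. □

If $q_{t-}=0$ with positive $P'$-probability for some $t$, then $D(P'\|Q')=\infty$. So (16) remains true if the indicator is removed and the loss is set to $\infty$ on $\{q_{t-}=0\}$, as in Section 3.

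## 7.2 Proofs of Theorems 4.1 and 4.3

Let $S_t=(a_t,f_t)$ be a measurable random signal with $\int_0^Te(S_t)dt<\infty$ a.s. Given $S$, let $B$ have drift $a_t$ and let $N$ have intensity $f_t$. Each conditional output law is absolutely continuous with respect to $R$. Hence so is the output law $P'$ obtained when $S\sim P$.

**Lemma 7.2** *Almost everywhere, $f^P_t(z)=E_P[f_t(z)|\mathcal G_{t-}]$. Also $a^P_{t,j}=E_P[a_{t,j}|\mathcal G_{t-}]$ almost everywhere on the set where $E_P[|a_{t,j}|\,|\mathcal G_{t-}]<\infty$.*

*Proof:* Take predictable versions of the conditional means. For predictable $C\ge0$, compute $E\int C\,dN$ first in the output filtration and then given $S$. This yields
$$E\iint Cf^P\,d\nu\,dt=E\iint Cf\,d\nu\,dt=E\iint C\,E_P[f_t|\mathcal G_{t-}]\,d\nu\,dt.$$
As $C$ is arbitrary, the first claim follows.

For the second, compute $E\int C\,dB^j$ in the same two ways. Take $C$ bounded, predictable, and zero wherever $|a^P_{t,j}|$ or $E_P[|a_{t,j}|\,|\mathcal G_{t-}]$ exceeds $k$. Then let $k\to\infty$. □

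The lemma applies to $Q$ as well. On $\{q_{t-}>0\}$, the laws $Q'$ and $R$ have the same null sets in $\mathcal G_{t-}$. So the identification of $s^Q$ holds there under every law absolutely continuous with respect to $R$. Proposition 7.1 now gives
$$D(P'\|Q')=E_P\int_0^TL(\hat S_{P,t},\hat S_{Q,t})\,dt. \tag{18}$$
Apply (18) with $P$ replaced by a point mass, whose estimator is the signal itself. Averaging over $P$ and using (5),
$$I_P(S;B,N)+D(P'\|Q')=E_P\int_0^TL(S_t,\hat S_{Q,t})\,dt. \tag{19}$$

*Proof of Theorem 4.1:* Take $T=\gamma$ and $S_t\equiv s(X)$. The pair $(B_\alpha,N((0,\alpha]\times\cdot))$ is a copy of $Y_\alpha$. Given this pair, the path up to time $\alpha$ consists of Brownian bridges and independent uniform time labels, whatever the input. So $Y_\alpha$ is sufficient, and conditioning on $\mathcal G_{\alpha-}$ is a.s. the same as conditioning on $Y_\alpha$.

It remains to check that $a_j(X)$ has a conditional mean for $\alpha>0$. The posterior is proportional to
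$$\exp\big(a_j(x)B^j_\alpha-\alpha a_j(x)^2/2\big)\,\Lambda(x)\,P(dx),$$
where $\Lambda$ is the likelihood ratio of the remaining observations. The integral $\int\Lambda\,dP$ has $R$-mean one, so it is a.s. finite. The function $u\mapsto|u|\exp(uB^j_\alpha-\alpha u^2/2)$ is bounded, so the conditional mean exists. Now (18) and (19) are (7) and (8). □

*Proof of Theorem 4.3:* The non-causal identities are Theorem 4.1 applied to the input $X^T$. For the causal ones, apply (18) and (19) with $B/\sqrt\gamma$, $\sqrt\gamma\,a(X_t)$ and $\gamma\nu$ in place of $B$, $a_t$ and $\nu$. This substitution multiplies $L$ by $\gamma$. □

# 8 Proofs of the Converses

## 8.1 Channels as Commuting Operators

Fix $n$ inputs and let $\Delta$ be the simplex of laws on them. Extend functions $g$ on $\Delta$ to $[0,\infty)^n$ by homogeneity of degree one. For a finite measure $m$ on $\Delta$, define
$$A_mg(p)=\int g(p_1w_1,\dots,p_nw_n)\,m(dw).$$

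The *standard measure* [4] of a channel is the image of the sum of its $n$ output laws under the map that sends an output to its normalized vector of densities. It satisfies $\int w_i\,dm=1$ for each $i$. For $p\in\Delta$, $A_mg(p)$ is the expected value of $g$ at the posterior. In particular, the mutual information is $H(p)-A_mH(p)$.

By Tonelli's theorem, these operators commute on non-negative Borel functions. A product of two of them has the same form, and the first moments $\int w_i\,dm$ multiply. The function $\prod_ip_i^{\theta_i}$ is an eigenfunction, with eigenvalue $\int\prod_iw_i^{\theta_i}dm$. For a channel, this eigenvalue is $h(\theta)$.

**Lemma 8.1** *If $m$ and $m'$ have the same first moments and $A_mH=A_{m'}H$, then $m=m'$.*

*Proof:* Let $\eta=m-m'$. Since $\int w_i\,d\eta=0$, the hypothesis says that
$$\int(p\cdot w)\log(p\cdot w)\,\eta(dw)=\sum_ip_i\int w_i\log w_i\,\eta(dw).$$
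The right side is linear in $p$. Differentiate $k\ge2$ times at $p=(1,\dots,1)$, where $p\cdot w=1$. This gives $\int w_{i_1}\cdots w_{i_k}d\eta=0$. Because $\sum_iw_i=1$, monomials of degree at least two span all polynomials on $\Delta$. Hence $\eta=0$. □

## 8.2 Proof of Theorem 4.4

That (b) implies (a) is (8) with $Q=P$. Assume (a), and write $\Phi=\Phi_\lambda$. On each open face of $\Delta$, concavity makes $\Phi$ either continuous or identically infinite, so $\Phi$ is Borel. Let $m_\gamma$ and $A_\gamma$ correspond to $W_\gamma$.

**Step 1: Continuity.** By (12), $A_\gamma H(p)$ is continuous in $\gamma$ for each $p$, and $A_0H=H$. The measures with all first moments equal to one form a weakly compact set. On that set the map $m\mapsto A_mH$ is continuous for pointwise convergence, and it is injective by Lemma 8.1. So $m_\gamma$ is weakly continuous in $\gamma$, and $A_0$ is the identity. In particular $h_\gamma(\theta)$ is continuous in $\gamma$, with $h_0=1$.

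Put $U_\gamma=\int_0^\gamma A_\alpha\,d\alpha$. Then (12) reads
$$H-A_\gamma H=U_\gamma\Phi. \tag{20}$$

**Step 2: The family determines the envelope.** Let $p$ be interior to $\Delta$, which we may arrange by discarding inputs. As $\alpha\to0$, the posterior tends to $p$ in probability. If $\Phi(p)$ were infinite, then $\Phi$ would be infinite throughout the interior. This would give $A_\alpha\Phi(p)=\infty$ for all small $\alpha$, contradicting (20).

So $\Phi(p)$ is finite. By concavity and non-negativity, $\Phi\le\Phi(p)/\min_ip_i$ on $\Delta$, and $\Phi$ is continuous at $p$. Therefore $A_\alpha\Phi(p)\to\Phi(p)$, and
$$\Phi(P)=\lim_{\gamma\to0}I_P(X;Y_\gamma)/\gamma. \tag{21}$$
Once (b) is established, (21) applies to $L$ as well and gives $\Phi_\lambda=\Phi_L$.

**Step 3: Independent increments.** Let a second family, marked by tildes, satisfy (20) with the same $\Phi$. It may be the first family again. Apply $\tilde U_\delta$ to (20), and apply $U_\gamma$ to its counterpart at level $\delta$. The right sides agree by commutativity, so $\Phi$ drops out:
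$$(\tilde U_\delta+U_\gamma\tilde A_\delta)H=(U_\gamma+\tilde U_\delta A_\gamma)H.$$
Both operators come from measures whose first moments all equal $\gamma+\delta$. By Lemma 8.1 they are the same operator. Comparing eigenvalues, for all $\gamma,\delta>0$,
$$\frac{1-h_\gamma(\theta)}{\int_0^\gamma h_\alpha(\theta)\,d\alpha}=\frac{1-\tilde h_\delta(\theta)}{\int_0^\delta\tilde h_\alpha(\theta)\,d\alpha}.$$
The denominators are positive by Step 1. Both sides therefore equal a constant $\psi(\theta)\in[0,\infty)$. Solving the resulting integral equation gives
$$h_\gamma(\theta)=\tilde h_\gamma(\theta)=e^{-\gamma\psi(\theta)}. \tag{22}$$
This holds on every finite set of inputs. It proves the last assertion of the theorem.

**Step 4: Le Cam's representation on a countable set.** Since $W_1$ has a density, there is a sequence $(x_i)$ whose output laws under $W_1$ are dense, in total variation, among all its output laws. Let $\psi_{ij}$ be the value of $\psi$ at weights $(\frac12,\frac12)$ on $x_i,x_j$. Choose $c_i>0$ with $\sum_ic_i\psi_{1i}<\infty$.

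For $t>0$, let $g_i^2$ be the density of $W_t(\cdot|x_i)$ with respect to a measure $\mu_t$, with $g_i\ge0$. Put $\rho=\sum_ic_i(g_i-g_1)^2$. By (22),
$$\int\rho\,d\mu_t=2\sum_ic_i(1-e^{-t\psi_{1i}})\le2t\sum_ic_i\psi_{1i}.$$
On $\{\rho>0\}$ define $r=g_1/\sqrt\rho$ and $v_i=(g_i-g_1)/\sqrt\rho$. The point $(r,v)$ lies in the compact metrizable set
$$\mathcal K=\Big\{(r,v)\in[0,\infty]\times\prod_i[-c_i^{-1/2},c_i^{-1/2}]:\ r+v_i\ge0\text{ for all }i\Big\}.$$
Let $\kappa_t$ be the image of $\rho\mu_t/t$ on $\mathcal K$. These measures have bounded mass. For finitely supported $\theta$,
$$\frac{1-h_t(\theta)}t=\int\Psi_\theta\,d\kappa_t,\qquad\Psi_\theta(r,v)=\sum_i\theta_i(r+v_i)^2-\prod_i(r+v_i)^{2\theta_i}.$$
Expanding in $1/r$ shows that $\Psi_\theta$ extends continuously to $r=\infty$, with value $2\sum_i\theta_iv_i^2-2(\sum_i\theta_iv_i)^2$. Let $\kappa$ be a weak limit of $\kappa_t$ along a sequence $t\to0$. Then
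$$\psi(\theta)=\int\Psi_\theta\,d\kappa,\qquad\text{and in particular}\quad\psi_{ij}=\tfrac12\|v_i-v_j\|^2_{L^2(\kappa)}. \tag{23}$$

**Step 5: The channel.** For $x\in\mathcal X$, let $i_k(x)$ be the first index $i$ for which $W_1(\cdot|x_i)$ is within $4^{-k}$ of $W_1(\cdot|x)$ in total variation. This is a measurable function of $x$. The transform at weights $(\frac12,\frac12)$ is at least one minus the total variation distance. So (22) and (23) give $\|v_{i_k}-v_{i_{k+1}}\|=O(2^{-k})$. Hence $v_{i_k(x)}$ converges $\kappa$-a.e. and in $L^2(\kappa)$. Its limit $v_x$ can be chosen jointly measurable, and $v_{x_i}=v_i$ a.e.

Define
$$Z=\mathcal K\cap\{r<\infty\},\qquad\nu=(r\vee1)^2\kappa|_Z,\qquad f(x,\cdot)=\frac{(r+v_x)^2}{(r\vee1)^2}.$$
Let $a(x)$ be the coordinates of $2v_x$, restricted to $\{r=\infty\}$, in an orthonormal basis of $L^2(\kappa|_{r=\infty})$. The energy is finite, because $\int(\sqrt f-1)^2d\nu\le\int(1+|v_x|)^2d\kappa$.

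By (6) and (23), this Gaussian–Poisson channel has Hellinger transform $e^{-\gamma\psi}$ on finite subsets of $\{x_i\}$. For both families and every $\gamma$, the transform at weights $(\frac12,\frac12)$ on $x_{i_k(x)}$ and $x$ tends to one. So the output laws at $x_{i_k(x)}$ converge in total variation to those at $x$. Hellinger transforms are continuous in total variation, by Hölder's inequality. They therefore agree on every finite set of inputs, which proves (b). □

## 8.3 Proof of Theorem 4.5

Sufficiency follows from Theorem 4.3, since $b$ contributes the same constant to both sides of (13).

For necessity, fix a finite set of inputs containing two, labeled 1 and 2, with different output laws. Fix $\sigma>0$ and put $\gamma=2\sigma/T$. Let $K=U_\sigma\Phi_\lambda$ and $J=U_\sigma\Phi_L$. Then $K$ is finite and concave, and $J(p)$ is the mutual information across $W_\sigma$.

Let the process equal $X_1$ on the first half of $[0,T]$ and $X_2$ on the second. Let $Y_1,Y_2$ be the corresponding outputs of $W_\sigma$. Then
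$$\gamma\,\mathsf{cmmle}^\lambda(\gamma)=K(P_{X_1})+EK(P_{X_2|Y_1}).$$
The right side of (13) is unchanged when the halves are swapped. Hence
$$K(P_{X_1})-EK(P_{X_1|Y_2})=K(P_{X_2})-EK(P_{X_2|Y_1}). \tag{24}$$

Give $(X_1,X_2)$ the law $p\otimes q+\varepsilon\,u\otimes v$, where $p,q$ are interior to $\Delta$, the vectors $u,v$ have zero sum, and $\varepsilon$ is small. Then $P_{X_1|Y_2}=p+\varepsilon\xi_{q,v}u$. Here $\xi_{q,v}=(v\cdot w)/(q\cdot w)$, and $w$ has law $(q\cdot w)\,m_\sigma(dw)$. This variable is bounded, has mean zero, and has variance
$$\chi(q,v)=\int\frac{(v\cdot w)^2}{q\cdot w}\,dm_\sigma=-\frac{d^2}{dr^2}J(q+rv)\Big|_{r=0}.$$

Take $v=\delta_1-\delta_2$, so that $\chi(q,v)>0$. A concave function of one variable has a second-order Taylor expansion at almost every point. Fix $q$ such that $r\mapsto K(q+rv)$ has one at $r=0$, and write its second derivative as $-c_\sigma\chi(q,v)$, with $c_\sigma\ge0$.

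The right side of (24) is then $\frac12c_\sigma\varepsilon^2\chi(q,v)\chi(p,u)+o(\varepsilon^2)$. Taylor's formula gives the same expansion for $c_\sigma[J(p)-EJ(p+\varepsilon\xi_{q,v}u)]$. So $g=K-c_\sigma J$ satisfies
$$Eg(p+\varepsilon\xi_{q,v}u)-g(p)=o(\varepsilon^2)\quad\text{for all interior }p\text{ and all }u. \tag{25}$$

We conclude as in Schwarz's theorem on generalized second derivatives. Let $\eta>0$, and consider $g(p+ru)+\eta r^2$ minus any affine function of $r$. By (25), averaging this function over the displacement $\varepsilon\xi_{q,v}$ raises it by $\eta\varepsilon^2\chi(q,v)+o(\varepsilon^2)$. It thus has no local maximum. So $g(p+ru)+\eta r^2$ lies below its chords, and letting $\eta\to0$ shows that $g$ is convex. The same applies to $-g$. Hence $g$ is affine on the interior of $\Delta$.

As $\sigma\to0$, $K/\sigma\to\Phi_\lambda$ and $J/\sigma\to\Phi_L$ pointwise on the interior, as in Step 2. The function $\Phi_L$ is finite, by Step 2. It is continuous on $\Delta$ by dominated convergence, since its integrand at each $z$ is concave, non-negative, and at most $n$ times its value at the uniform law. It vanishes at the vertices and is not identically zero, so it is not affine on the interior.

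Take a second difference at which $\Phi_L$ does not vanish. Applying it to $g/\sigma$ shows that $c_\sigma$ converges to some $c\ge0$. Then $\Phi_\lambda-c\,\Phi_L$ is affine on the interior of $\Delta$, and by continuity on all of $\Delta$. The constant $c$ is determined by inputs 1 and 2, so it does not depend on the finite set. The theorem follows with $b(x)=\Phi_\lambda(\delta_x)$. □

# 9 Conclusion

Up to equivalence, the relations of [2] hold exactly for the Gaussian–Poisson channels. There they hold for all input laws, and the loss is essentially unique.

Two limits of the results should be noted. First, we assumed that channels have densities. Without this, Theorem 4.4 still applies to every countable set of inputs, but we have not treated non-atomic input laws. Second, the classification concerns a loss that does not vary with SNR and a family that is uninformative at zero SNR. Section 6.2 shows that dropping the latter condition admits new families. Describing all of them remains open.
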